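\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dom}{\mathcal D}
\newcommand{\Dinf}{\mathcal D_\infty}
\newcommand{\boundOP}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}

\title[Fractional powers and the converse of Seeley's theorem]
{Fractional powers of quaternionic operators and the converse of Seeley's
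interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the domains of the fractional powers of a sectorial operator
on a quaternionic or complex Banach space are complex interpolation spaces.
Boundedness of the imaginary powers is sufficient by a theorem of Seeley, and
in Hilbert spaces it is necessary by a theorem of Yagi. We prove that, in every
Banach space, the real powers interpolate if and only if the imaginary powers,
bounded or not, interpolate. The imaginary powers are then bounded up to a
factor of order $\exp(C\sqrt{\log\log}\,)$, and this order is optimal.

The converse of Seeley's theorem fails in $L^p$ for every $p\in(1,\infty)$ with
$p\neq2$, even for operators with maximal regularity. We also construct a
sectorial operator on $L^p(\R^d)$ whose fractional domains are the Bessel
potential spaces and which has neither bounded imaginary powers nor maximal
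regularity.
\end{abstract}

\maketitle

\section{Introduction}

Fractional powers enter the theory of evolution equations mainly through their
domains, which measure the regularity of data and solutions. One would like to
compute these domains without computing the powers, and the usual tool for this
is interpolation, see \cite{Haase,Triebel}.

For operators on quaternionic Banach spaces, fractional powers were constructed
by Colombo and Gantner \cite{CG} from the $S$-resolvent operators. They proved
the semigroup law and a version of Kato's formula \cite{Kato}, and they placed
the fractional domains between abstract H\"older spaces of neighbouring orders.
The theory has since been extended by an $H^\infty$-calculus \cite{ACQS} and
applied to nonlocal versions of Fourier's law \cite{CGbook,CMS}. In Hilbert
modules, Mantovani and Schlosser \cite{MS} have recently obtained a bounded
$H^\infty$-calculus for $m$-accretive operators and identified the fractional
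domains of the gradient with Sobolev spaces. Here we ask when an exact
description of the domains is available in a Banach space. The difficulty is
already present for complex scalars, so we begin with the classical situation.

\medskip
Let $T$ be a densely defined operator on a complex Banach space $V$ with
$\|(t\id+T)^{-1}\|\le M/(1+t)$ for $t\ge0$. The description in question is
\begin{equation}\label{identity}
\dom(T^\alpha)=[V,\dom(T)]_\alpha,\qquad 0<\alpha<1,
\end{equation}
where the brackets denote Calder\'on's complex method. Lions \cite{Lions} proved
\eqref{identity} for $m$-accretive operators in Hilbert spaces. Seeley
\cite{Seeley} showed that it holds in any Banach space if the imaginary powers
$T^{is}$, $s\in\R$, are bounded, see also \cite[Theorem~1.15.3]{Triebel}. Yagi
\cite{Yagi} proved the converse in Hilbert spaces, see also \cite{McIntosh,AMN}.

In Banach spaces there is a substitute for Yagi's theorem, due to Kalton,
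Kunstmann and Weis \cite{KKW} and developed in \cite{KLW}. It uses a randomized
interpolation method, imposes an $R$-boundedness hypothesis, and characterizes
the bounded $H^\infty$-calculus. For the complex method itself, to our
knowledge, no necessary and sufficient condition has been found, and the
converse of Seeley's theorem has not been decided outside Hilbert spaces, even
in $L^p$. A converse would be useful, since imaginary powers of moderate growth
yield maximal regularity \cite{DV}.

\medskip
We answer both questions. For $z\in\C$, let $V_z$ be the completion of
$\bigcap_n\dom(T^n)$ for the norm $\|T^zv\|$. Then $V_z=\dom(T^z)$ if
$\Re z>0$, and the imaginary powers are bounded exactly when all the spaces
$V_{is}$ coincide with $V$. Theorem~\ref{main} states that \emph{\eqref{identity}
holds if and only if}
\begin{equation}\label{imaginary}
V_{i\theta}=[V,V_i]_\theta,\qquad 0<\theta<1,
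\end{equation}
and that in this case
\[
[V_{z_0},V_{z_1}]_\theta=V_{(1-\theta)z_0+\theta z_1}
\qquad\text{for all }z_0,z_1\in\C.
\]
Seeley's theorem is the case in which the scale in \eqref{imaginary} is constant.

This criterion shows how far from bounded the imaginary powers can be. Put
\[
\Lambda(v)=\log\Big(e+\frac{\|Tv\|}{\|v\|}\Big),\qquad v\in\dom(T)\setminus\{0\}.
\]
Every operator as above satisfies $\|T^{is}v\|\le C\Lambda(v)\|v\|$ for
$|s|\le1$. We prove that \eqref{identity} improves this to
\begin{equation}\label{loss}
\|T^{is}v\|\le C\exp\Big(C|s|\sqrt{\log\Lambda(v)}\Big)\|v\|,\qquad |s|\le1,
\end{equation}
and that \eqref{loss} is optimal up to the value of $C$ (Theorems~\ref{almost}
and \ref{sharp}).

Some loss occurs even in the classical spaces. For every $p\in(1,\infty)$ with
$p\ne2$, Theorem~\ref{Lp} provides two operators on $L^p(\R^d)$, with complex or
quaternionic scalars. Both are sectorial of angle zero and satisfy
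\eqref{identity}, and neither has bounded imaginary powers. The first has maximal
regularity. The second does not, although
\[
\dom(T^\alpha)=H^{2\alpha,p}(\R^d)\qquad\text{for all }\alpha>0.
\]
Thus, for $1<p<\infty$, the converse of Seeley's theorem holds in $L^p$ only
when $p=2$.

\medskip
The proof of Theorem~\ref{main} starts from the identity
$2\Re\zeta=\zeta+\overline\zeta$. The holomorphic half of an exponent can be
absorbed into the interpolating function. Every interpolation problem for the
spaces $V_z$ then becomes a problem about the single family of norms
$\|T^{\overline w}v\|$, $w\in\C$, which has no preferred direction. The use of
holomorphic extremal functions and their duals is taken from the theory of
interpolation families \cite{CCRSW}, and the passage from discs to strips is
similar in spirit to Wolff's reiteration theorem \cite{Wolff}. The examples in
$L^p$ combine two known devices. One is the method of Schauder multipliers
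\cite{BC,KL,Fackler}. The other is the use of intersections of Lebesgue spaces
\cite{Rosenthal,GVW}, which Haase \cite{HaaseLog} applied to produce bounded
imaginary powers of large growth. We add to them a perturbation which changes
the imaginary powers and leaves all real fractional domains unchanged.

\medskip
\noindent{\it Outline of the paper}.
Section~\ref{Prelim} reduces the quaternionic problem to the complex one and
collects the facts on powers and interpolation that we use.
Section~\ref{Char} proves the equivalence of \eqref{identity} and
\eqref{imaginary}. Section~\ref{Growth} proves \eqref{loss} and its optimality.
Section~\ref{Examples} contains the examples in $L^p$. The appendix supplies the
estimates for variable exponent spaces needed in Section~\ref{Growth}.

\section{Preliminary results}\label{Prelim}

\subsection{Quaternionic operators}
Let $V$ be a two-sided quaternionic Banach space and let $T$ be a closed, densely
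defined, right linear operator on $V$. At a real point $s$ of the $S$-resolvent
set $\rho_S(T)$, both $S$-resolvent operators equal $(s\id-T)^{-1}$. The
hypothesis of \cite[Section~4]{CG} therefore reads
\begin{equation}\label{positive}
(t\id+T)^{-1}\in\boundOP(V)\quad\text{and}\quad
\|(t\id+T)^{-1}\|\le\frac{M}{1+t}\qquad\text{for }t\ge0.
\end{equation}

Choose an imaginary unit $I\in\hh$, and regard $V$ as a complex Banach space
through right multiplication by $\C_I=\R+I\R$, as in \cite{Gantner}. We write $i$
for $I$. Then $T$ is complex linear and satisfies \eqref{positive}. The formula
\[
T^{-\alpha}=\frac{\sin(\alpha\pi)}{\pi}\int_0^\infty t^{-\alpha}(t\id+T)^{-1}\,dt,
\qquad 0<\alpha<1,
\]
and the semigroup law hold both for the powers of \cite{CG} and for the classical
ones. Hence the two notions of real powers agree. For nonreal $z$, we denote by
$T^z$ the classical power.

If $J$ is an imaginary unit orthogonal to $I$, then $v\mapsto vJ$ is an
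antilinear isometry commuting with $T$, so $T^z(vJ)=(T^{\overline z}v)J$. Thus
$T^{is}$ is bounded if and only if $T^{-is}$ is bounded, and this means that the
right linear operators $\cos(s\log T)$ and $\sin(s\log T)$ are bounded. For a unit
quaternion $h$, the isometry $v\mapsto vh$ commutes with $T$ and carries the
complex structure of $I$ to that of $h^{-1}Ih$. Consequently, neither
\eqref{identity} nor the boundedness of the imaginary powers depends on $I$.

It therefore suffices to prove our general theorems for complex scalars. In
Sections~\ref{Prelim}--\ref{Growth}, $V$ is from now on a complex Banach space and
$T$ is a densely defined operator satisfying \eqref{positive}.

\subsection{Complex powers and the spaces $V_z$}
The following facts can be found in \cite[Chapter~3]{Haase} and
\cite[Section~1.15]{Triebel}. There are $a>0$ and $\varphi\in(0,\pi)$ such that the
boundary $\Gamma$ of $\{|\lambda|>a,\ |\arg\lambda|<\varphi\}$ surrounds the
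spectrum of $T$ and $\|(\lambda\id-T)^{-1}\|\le C/|\lambda|$ on $\Gamma$. For
$\Re z<0$,
\begin{equation}\label{Dunford}
T^z=\frac1{2\pi i}\int_\Gamma\lambda^z(\lambda\id-T)^{-1}\,d\lambda
\end{equation}
is bounded and injective, and it depends holomorphically on $z$. The space
$\Dinf=\bigcap_n\dom(T^n)$ is a core for every power $T^z$, $z\in\C$. Each $T^z$
maps $\Dinf$ onto itself, and $T^zT^w=T^{z+w}$ on $\Dinf$.

\begin{definition}
For $z\in\C$, the space $V_z$ is the completion of $\Dinf$ for the norm
$\|v\|_z=\|T^zv\|$.
\end{definition}

If $\Re z>\Re w$, then $V_z$ embeds continuously and injectively in $V_w$, because
$T^{w-z}$ is bounded and injective. So any two of these spaces form an
interpolation couple. We have $V_0=V$, and $V_z=\dom(T^z)$ for $\Re z>0$. The
operator $T^w$ extends to an isometry of $V_z$ onto $V_{z-w}$.

By Kato's theorem \cite{Kato}, $-T^{1/2}$ generates a bounded analytic semigroup.
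We set
\[
R_\varepsilon=e^{-\varepsilon T^{1/2}},\qquad
M_1=\sup_{\varepsilon>0}\|R_\varepsilon\|.
\]
These operators commute with the powers of $T$. On each $V_z$, they have norm at
most $M_1$ and converge strongly to $\id$ as $\varepsilon\to0$. Moreover,
$R_\varepsilon$ maps each $V_z$ boundedly into each $V_n$, $n\in\N$. It follows
that $\Dinf$ is dense in $V_{z_0}\cap V_{z_1}$ for all $z_0,z_1\in\C$.

\subsection{Complex interpolation}
Let $\Pi=\{\zeta\in\C:0<\Re\zeta<1\}$, and let $(Y_0,Y_1)$ be a couple with
$Y_0\cap Y_1$ dense in $Y_0$ and in $Y_1$. We write $\F$ for Calder\'on's space of
functions on $\overline\Pi$ and $\|\cdot\|_{[\theta]}$ for the norm of
$[Y_0,Y_1]_\theta$. All dualities are bilinear. We use the following results, see
\cite[Chapter~4]{BL} and \cite[Sections~1.17.1, 1.18.1]{Triebel}.

\begin{enumerate}[({I}1)]
\item The space $Y_0\cap Y_1$ is dense in $[Y_0,Y_1]_\theta$, and
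$\|v\|_{[\theta]}\le\|v\|_{Y_0}^{1-\theta}\|v\|_{Y_1}^\theta$ on it. For $f\in\F$
and $\zeta\in\Pi$, we have $\|f(\zeta)\|_{[\Re\zeta]}\le\|f\|_\F$.

\item (Calder\'on's duality theorem.) Let $y$ be a functional of norm less than
one on $[Y_0,Y_1]_\theta$. Then there is a continuous function
$g:\overline\Pi\to(Y_0\cap Y_1)^*$, holomorphic in $\Pi$, with $g'(\theta)=y$ and
\[
\|g(j+it)-g(j+it')\|_{Y_j^*}\le|t-t'|,\qquad
|\langle v,g'(\zeta)\rangle|\le\|v\|_{[\Re\zeta]}
\]
for $j=0,1$, $t,t'\in\R$, $\zeta\in\Pi$ and $v\in Y_0\cap Y_1$.

\item The complex method commutes with $\ell^2$-sums, and with passage to the
range of a projection that is bounded on both spaces.
\end{enumerate}

By (I2) and the three lines theorem, $\theta\mapsto\|v\|_{[\theta]}$ is
logarithmically convex for $v\in Y_0\cap Y_1$. In particular, it is continuous on
$(0,1)$. By (I1) and the closed graph theorem, $[V_{z_0},V_{z_1}]_\theta=V_z$ holds
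if and only if the two norms are equivalent on $\Dinf$.

\section{Interpolation of real and imaginary powers}\label{Char}

We call a function with values in $\Dinf$ \emph{holomorphic} if it is holomorphic
with values in every $V_n$. A \emph{holomorphic family of functionals} is a
holomorphic function with values in $V_n^*$ for some $n\in\N$. On bounded open
sets, both classes are preserved by composition with $T^{a+b\zeta}$, where
$a,b\in\C$. The pairing of an element of the first class with an element of the
second is a scalar holomorphic function.

\begin{definition}\label{defE}
Let $\eta\in\C\setminus\{0\}$, $\zeta_0\in\C$, $\rho>0$ and $C\ge1$. We say that
$T$ has the property $E(\eta,\zeta_0,\rho,C)$ if the following two conditions hold
on the disc $|\zeta-\zeta_0|<\rho$.
\begin{enumerate}[{\rm(E1)}]
\item For every $v\in\Dinf$, there is a holomorphic $\Dinf$-valued function $f$
with
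\[
f(\zeta_0)=v,\qquad \|f(\zeta)\|_{\eta\Re\zeta}\le C\|v\|_{\eta\Re\zeta_0}.
\]
\item For every $y\in V_{\eta\Re\zeta_0}^*$, there is a holomorphic family of
functionals $h$ with
\[
h(\zeta_0)=y,\qquad
|\langle v,h(\zeta)\rangle|\le C\|y\|\,\|v\|_{\eta\Re\zeta}\quad(v\in\Dinf).
\]
\end{enumerate}
\end{definition}

The first lemma shows that this property does not depend on the direction of
$\eta$.

\begin{lemma}\label{rotation}
The validity of $E(\eta,\zeta_0,\rho,C)$ depends only on $C$ and on
$r=|\eta|\rho/2$.
\end{lemma}

\begin{proof}
Put
\[
w=\tfrac12\overline\eta(\zeta-\zeta_0),\qquad
\ell(\zeta)=\eta\Re\zeta_0+\tfrac12\eta(\zeta-\zeta_0).
\]
The map $\zeta\mapsto w$ is a holomorphic bijection of $|\zeta-\zeta_0|<\rho$ onto
$|w|<r$. The function $\ell$ is holomorphic, and
\[
\ell(\zeta)+\overline w=\eta\Re\zeta.
\]
Define $F(w)=T^{\ell(\zeta)}f(\zeta)$ and
$\langle v,G(w)\rangle=\langle T^{-\ell(\zeta)}v,h(\zeta)\rangle$. These
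substitutions are invertible. They turn (E1) and (E2) into the following
statements on $|w|<r$. Every $v\in\Dinf$ is the value at $0$ of a holomorphic $F$
with
\[
\|T^{\overline w}F(w)\|\le C\|v\|,
\]
and every $y\in V^*$ is the value at $0$ of a holomorphic family $G$ with
\[
|\langle v,G(w)\rangle|\le C\|y\|\,\|T^{\overline w}v\|\qquad(v\in\Dinf).
\]
Only $r$ and $C$ occur in these statements.
\end{proof}

We may therefore write $E(r,C)$ for the property in Definition~\ref{defE}.

\begin{lemma}\label{local}
Let $\eta\ne0$, and suppose that $[V,V_\eta]_\theta=V_{\theta\eta}$ for all
$\theta$ in a nonempty open subinterval of $(0,1)$. Then $T$ has the property
$E(r,C)$ for some $r>0$ and $C\ge1$.
\end{lemma}

\begin{proof}
For $N\in\N$, consider the set of those $\theta\in(0,1)$ for which
\begin{equation}\label{Baire}
N^{-1}\|v\|_{\theta\eta}\le\|v\|_{[\theta]}\le N\|v\|_{\theta\eta}
\qquad\text{for all }v\in\Dinf.
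\end{equation}
It is closed in $(0,1)$, since both norms of $v$ are continuous in $\theta$. These
sets cover an interval. By Baire's theorem, \eqref{Baire} holds with one $N$ on
some interval $(\theta_0-\rho,\theta_0+\rho)\subset(0,1)$. We verify (E1) and (E2)
for $\zeta_0=\theta_0$.

Let $0\ne v\in\Dinf$. Choose $f_0\in\F$ with $f_0(\theta_0)=v$ and
$\|f_0\|_\F\le2N\|v\|_{\theta_0\eta}$, and put
\[
f(\zeta)=R_\varepsilon f_0(\zeta)+v-R_\varepsilon v.
\]
This is a holomorphic $\Dinf$-valued function with $f(\theta_0)=v$. For
$|\zeta-\theta_0|<\rho$, (I1) and \eqref{Baire} give
\[
\|R_\varepsilon f_0(\zeta)\|_{\eta\Re\zeta}\le N\|R_\varepsilon f_0\|_\F
\le2N^2M_1\|v\|_{\theta_0\eta}.
\]
Moreover, $\|v-R_\varepsilon v\|_{\eta\Re\zeta}\to0$ uniformly in $\zeta$ as
$\varepsilon\to0$. Hence (E1) holds with $C=2N^2M_1+1$.

A functional $y\ne0$ on $V_{\theta_0\eta}$ has norm at most $N\|y\|$ on
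$[V,V_\eta]_{\theta_0}$. Apply (I2) to $y/(2N\|y\|)$ and put $h=2N\|y\|g'$. Then
$h(\theta_0)=y$, and \eqref{Baire} yields
$|\langle v,h(\zeta)\rangle|\le2N^2\|y\|\,\|v\|_{\eta\Re\zeta}$ on the disc. This is
(E2).
\end{proof}

To return from discs to strips, we need a maximum principle which tolerates the
loss of a constant on every disc.

\begin{lemma}\label{maxprinciple}
Let $u:\overline\Pi\to[0,\infty)$ be bounded, and let $\rho>0$ and $C\ge1$. Suppose
that for every $\zeta_0\in\Pi$ there is a continuous function $\phi$ on
$\overline\Pi\cap\{|\zeta-\zeta_0|<\rho\}$, holomorphic in the interior, with
\[
|\phi(\zeta_0)|\ge u(\zeta_0)\qquad\text{and}\qquad|\phi|\le Cu.
\]
Then, with $\gamma=8\rho^{-2}\log(2C)$,
\[
u(\theta)\le Ce^{\gamma\theta(1-\theta)}\sup_{\partial\Pi}u,\qquad0<\theta<1.
\]
\end{lemma}

\begin{proof}
Write $\xi=\Re\zeta$ and $U(\zeta)=u(\zeta)e^{-\gamma\xi(1-\xi)}$. Fix
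$\zeta_0\in\Pi$. The function $-\xi(1-\xi)-\frac12|\zeta-\zeta_0|^2$ is a harmonic
polynomial, so it equals $\Re Q(\zeta)$ for a holomorphic polynomial $Q$. The
function $\psi=\phi e^{\gamma Q}$ satisfies
\[
|\psi(\zeta_0)|\ge U(\zeta_0),\qquad
|\psi(\zeta)|\le CU(\zeta)e^{-\gamma|\zeta-\zeta_0|^2/2}.
\]
Since $Ce^{-\gamma\rho^2/8}=1/2$, the maximum principle on
$\Pi\cap\{|\zeta-\zeta_0|<\rho/2\}$ gives
\[
U(\zeta_0)\le\max\Big\{C\sup_{\partial\Pi}u,\ \tfrac12\sup_{\overline\Pi}U\Big\}.
\]
The same inequality is trivial for $\zeta_0\in\partial\Pi$. As $U$ is bounded,
taking the supremum over $\zeta_0$ yields $\sup U\le C\sup_{\partial\Pi}u$.
\end{proof}

\begin{lemma}\label{global}
Suppose that $T$ has the property $E(r,C)$. Let $\eta\ne0$ and $0<\theta<1$. Put
$\kappa=2r^{-2}\log(4C)$ and $L=2CM_1\exp(\kappa\theta(1-\theta)|\eta|^2)$. Then
the norm of $[V,V_\eta]_\theta$ satisfies
\[
L^{-1}\|v\|_{\theta\eta}\le\|v\|_{[\theta]}\le L\|v\|_{\theta\eta},
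\qquad v\in\Dinf.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{rotation}, (E1) and (E2) hold for this $\eta$ at every $\zeta_0$,
with $\rho=2r/|\eta|$. We apply Lemma~\ref{maxprinciple} twice, with this $\rho$
and with $2C$ in place of $C$. Then $\gamma=\kappa|\eta|^2$.

For the first inequality, let $f\in\F$ with $f(\theta)=v$, and put
\[
u(\zeta)=\|R_\varepsilon f(\zeta)\|_{\eta\Re\zeta}.
\]
The function $R_\varepsilon f$ is bounded and continuous on $\overline\Pi$ with
values in every $V_n$. So $u$ is bounded, and $u\le M_1\|f\|_\F$ on $\partial\Pi$.
Given $\zeta_0\in\Pi$, choose a functional $y$ of norm one on
$V_{\eta\Re\zeta_0}$ which norms $R_\varepsilon f(\zeta_0)$, and take $h$ from (E2).
Then $\phi(\zeta)=\langle R_\varepsilon f(\zeta),h(\zeta)\rangle$ meets the
requirements of Lemma~\ref{maxprinciple}. Hence
$\|R_\varepsilon v\|_{\theta\eta}\le L\|f\|_\F$. Now let $\varepsilon\to0$ and take
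the infimum over $f$.

For the second inequality, let $y$ be a functional of norm less than one on
$[V,V_\eta]_\theta$, and take $g$ from (I2). The difference quotients
\[
h_n(\zeta)=-in\big(g(\zeta+i/n)-g(\zeta)\big)
\]
are continuous on $\overline\Pi$ and holomorphic in $\Pi$, with values in
$(V\cap V_\eta)^*$. They are bounded, being averages of $g'$ in $\Pi$, and
$\|h_n(j+it)\|_{V_{j\eta}^*}\le1$ for $j=0,1$. Put
\[
u(\zeta)=\sup\big\{|\langle R_\varepsilon x,h_n(\zeta)\rangle|:
x\in\Dinf,\ \|x\|_{\eta\Re\zeta}\le1\big\}.
\]
Since $R_\varepsilon$ maps $V_{\xi\eta}$ into $V\cap V_\eta$ with a bound
independent of $\xi\in[0,1]$, the function $u$ is bounded. On $\partial\Pi$ we have
$u\le M_1$. Given $\zeta_0\in\Pi$, choose $x\in\Dinf$ with
$\|x\|_{\eta\Re\zeta_0}\le2$ and
$|\langle R_\varepsilon x,h_n(\zeta_0)\rangle|\ge u(\zeta_0)$. Let $f$ be the
extension of $x$ given by (E1). Then
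$\phi(\zeta)=\langle R_\varepsilon f(\zeta),h_n(\zeta)\rangle$ satisfies
$|\phi|\le2Cu$, and Lemma~\ref{maxprinciple} gives
\[
|\langle R_\varepsilon v,h_n(\theta)\rangle|\le L\|v\|_{\theta\eta}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we get
$|\langle v,y\rangle|\le L\|v\|_{\theta\eta}$. The supremum over $y$ is the desired
inequality.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a densely defined operator on a quaternionic or complex Banach space
$V$, satisfying \eqref{positive}. The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $[V,\dom(T)]_\alpha=\dom(T^\alpha)$ for all $\alpha\in(0,1)$.
\item $[V,V_i]_\theta=V_{i\theta}$ for all $\theta\in(0,1)$.
\item There are $K\ge1$ and $\kappa>0$ such that, for all $z_0,z_1\in\C$ and
$\theta\in(0,1)$,
\[
[V_{z_0},V_{z_1}]_\theta=V_{(1-\theta)z_0+\theta z_1},
\]
and each of the two norms is at most
$K\exp(\kappa\theta(1-\theta)|z_1-z_0|^2)$ times the other.
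\end{enumerate}
In {\rm(i)} and {\rm(ii)}, the interval $(0,1)$ can be replaced by any nonempty
open subinterval.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i) and (ii). If (i) or (ii) holds on a subinterval, then
Lemma~\ref{local}, with $\eta=1$ or $\eta=i$, shows that $T$ has the property
$E(r,C)$. Lemma~\ref{global} gives (iii) for $z_0=0$, the case $z_1=z_0$ being
trivial. The general case follows by applying the isometry $T^{z_0}$.
\end{proof}

\section{The size of the imaginary powers}\label{Growth}

We start with an estimate that needs no hypothesis beyond \eqref{positive}. Recall
that $\Lambda(v)=\log(e+\|Tv\|/\|v\|)$.

\begin{lemma}\label{apriori}
There is $C\ge1$ such that $\|T^{it}v\|\le Ce^{\pi|t|}\Lambda(v)\|v\|$ for all
$t\in\R$ and all nonzero $v\in\dom(T)$.
\end{lemma}

\begin{proof}
By \eqref{Dunford},
\[
T^{it}v=T^{it-1}Tv=\frac1{2\pi i}\int_\Gamma\lambda^{it}\,
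T(\lambda\id-T)^{-1}v\,\frac{d\lambda}\lambda.
\]
On $\Gamma$ we have $|\lambda|\ge a$ and $|\lambda^{it}|\le e^{\pi|t|}$, and
$\|T(\lambda\id-T)^{-1}v\|\le C\min\{\|v\|,\|Tv\|/|\lambda|\}$. Integration gives
the claim.
\end{proof}

\begin{theorem}\label{almost}
If $T$ satisfies \eqref{identity}, then there are $C,\kappa>0$ such that
\[
\|T^{is}v\|\le C\exp\Big(\kappa s^2+\pi|s|+2|s|\sqrt{\kappa\log\Lambda(v)}\Big)\|v\|
\]
for all $s\in\R$ and all nonzero $v\in\dom(T)$.
\end{theorem}

\begin{proof}
By density in the graph norm, we may assume that $v\in\Dinf$. Let $s\ne0$ and
$m>1$. Apply Theorem~\ref{main}(iii) with $z_0=0$, $z_1=ims$ and $\theta=1/m$.
Since $\theta(1-\theta)m^2\le m$, (I1) and Lemma~\ref{apriori} give
\[
\|T^{is}v\|\le Ke^{\kappa ms^2}\|v\|^{1-1/m}\|T^{ims}v\|^{1/m}
\le KCe^{\kappa ms^2+\pi|s|}\Lambda(v)^{1/m}\|v\|.
\]
Take $m=1+|s|^{-1}\sqrt{\kappa^{-1}\log\Lambda(v)}$.
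\end{proof}

\begin{corollary}\label{single}
The operator $T$ has bounded imaginary powers if and only if \eqref{identity}
holds and $T^{is}$ and $T^{-is}$ are bounded for one $s>0$. On a quaternionic
space, it is enough to require this of $T^{is}$.
\end{corollary}

\begin{proof}
If all imaginary powers are bounded, then Theorem~\ref{main}(ii) is trivially true,
and \eqref{identity} follows. Conversely, if $T^{\pm is}$ are bounded, then
$V_{is}=V$. By Theorem~\ref{main}(iii), $V_{it}=V$ for $0<t<s$. So $T^{\pm it}$ are
bounded for these $t$, and the group law gives all $t\in\R$.
\end{proof}

In particular, Schauder multipliers with eigenvalues $2^k$, which are the standard
examples of unbounded imaginary powers, cannot refute the converse of Seeley's
theorem. They satisfy $T^{is}=\id$ for $s=2\pi/\log2$.

We now show that Theorem~\ref{almost} is optimal. Call $q:\R\to[1/4,3/4]$
\emph{admissible} if its Lipschitz constant is at most one. With $I_j=[j,j+1)$,
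define spaces $Y(q)$ and $W_r$ of functions on $\R$ by
\[
\|f\|_{Y(q)}^2=\sum_{j\in\Z}\|f\|_{L^{1/q(\cdot)}(I_j)}^2,\qquad
\|f\|_{W_r}^2=\sum_{j\in\Z}\|f\|_{L^r(I_j)}^2.
\]
The norm of $L^{1/q(\cdot)}$ is the Luxemburg norm of the modular
$\int|f(x)|^{1/q(x)}dx$. Let $D=-i\,d/dx$. The next lemma is proved in
Appendix~\ref{App}.

\begin{lemma}\label{variable}
Let $q,\tilde q$ be admissible and let $n\ge e$. The following statements hold with
absolute constants.
\begin{enumerate}[{\rm(a)}]
\item $W_\infty\subset Y(q)\subset W_1$, and
$\|f(\cdot+t)\|_{Y(q)}\approx\|f\|_{Y(q(\cdot-t))}$ for $t\in\R$.
\item $[Y(q),Y(\tilde q)]_\theta=Y((1-\theta)q+\theta\tilde q)$.
\item The Fourier multiplier $\psi(D-b)$, $b\in\R$, is bounded on $Y(q)$ if
$\psi(\xi)=\tanh(\xi/2)$, if $\psi(\xi)=\operatorname{sgn}\xi$, or if $\psi$ is
measurable and $|\psi(\xi)|\le e^{-|\xi|}$.
\item If $|q-\tilde q|\le1/\log n$ on the support of $f$, then
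$\|f\|_{Y(\tilde q)}\le C(\|f\|_{Y(q)}+n^{-1}\|f\|_{W_\infty})$.
\item If $f\in W_1$ and $\hat f$ is supported in $[0,n]$, then
$\|f\|_{W_\infty}\le Cn\|f\|_{W_1}$ and $\|f'\|_{W_\infty}\le Cn^2\|f\|_{W_1}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{sharp}
There are a reflexive complex Banach space $V$, an operator $T$ satisfying
\eqref{positive} and \eqref{identity}, a constant $c>0$, and vectors
$v_m\in\dom(T)$ with $\Lambda(v_m)\to\infty$, such that
\[
\|T^{is}v_m\|\ge c\exp\Big(cs\sqrt{\log\Lambda(v_m)}\Big)\|v_m\|,
\qquad0<s\le1.
\]
\end{theorem}

\begin{proof}
For $m\ge1$, put
\[
n=e^{m^2},\qquad q_m(x)=\frac12+\frac14\sin\frac xm.
\]
Let $X_m$ be the closed subspace of $Y(q_m)$ of functions whose Fourier transform
is supported in $[0,n]$. All constants below are independent of $m$.

By Lemma~\ref{variable}(e), $D$ is bounded on $X_m$, with norm at most $Cn^2$. Its
spectrum lies in $[0,n]$, because for $\lambda\notin[0,n]$ the function
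$(\lambda-\xi)^{-1}$ agrees near $[0,n]$ with a Schwartz function. Let $T_m=e^D$ on
$X_m$. Then $T_m^z=e^{zD}$, and in particular $T_m^{it}f=f(\cdot+t)$. For $\mu>0$,
\[
\mu(\mu\id+T_m)^{-1}=\tfrac12\Big(\id-\tanh\frac{D-\log\mu}2\Big),
\]
and $T_m^{-1}$ is the multiplier with symbol $e^{-\xi}1_{[0,\infty)}(\xi)$. By
Lemma~\ref{variable}(c), the operators $T_m$ satisfy \eqref{positive} with a common
constant. Hence so does $T=\bigoplus_mT_m$ on the reflexive space
$V=(\bigoplus_mX_m)_{\ell^2}$.

We verify condition (ii) of Theorem~\ref{main}. By Lemma~\ref{variable}(a), $V_{it}$
is the $\ell^2$-sum of the spaces $X_m$ with the norms of $Y(q_m(\cdot-t))$. By
Lemma~\ref{variable}(c), the projections $1_{[0,n]}(D)$ are uniformly bounded on all
$Y(q)$. So (I3) and Lemma~\ref{variable}(b) identify $[V,V_i]_\theta$ with the
$\ell^2$-sum of the spaces $X_m$ with the norms of $Y(\tilde q_m)$, where
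\[
\tilde q_m=(1-\theta)q_m+\theta q_m(\cdot-1).
\]
Now
\[
|\tilde q_m-q_m(\cdot-\theta)|\le\sup|q_m''|\le m^{-2}=1/\log n.
\]
By Lemma~\ref{variable}(d) and (e), the norms of $Y(\tilde q_m)$ and
$Y(q_m(\cdot-\theta))$ are uniformly equivalent on $X_m$. Thus
$[V,V_i]_\theta=V_{i\theta}$, and Theorem~\ref{main} gives \eqref{identity}.

Choose a Schwartz function $\phi$ with $\phi(0)=1$ and $\hat\phi$ supported in
$[0,1]$. Put $v_m(x)=\phi(nx)$, an element of $X_m$. For $|x|\le m^{-2}$ we have
$|q_m(x)-1/2|\le1/\log n$. By Lemma~\ref{variable}(d), the restriction of $v_m$ to
this interval has norm at most $Cn^{-1/2}$ in $Y(q_m)$. For $|x|>m^{-2}$ we have
$|v_m(x)|\le C(n|x|)^{-2}$, so the remaining part has norm at most $Cm^4n^{-2}$ in
$W_\infty$. Therefore $\|v_m\|\le Cn^{-1/2}$.

On the other hand, $|v_m(x+s)|\ge1/2$ on an interval $J$ of length $c/n$ containing
$-s$. Since $q_m(-s)\le\frac12-\frac s{8m}$, we obtain
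\[
\|T^{is}v_m\|\ge c|J|^{\max_Jq_m}\ge cn^{-q_m(-s)}\ge cn^{-1/2}e^{sm/8}
\ge ce^{sm/8}\|v_m\|,
\]
where $c$ may change from one occurrence to the next. Lemma~\ref{apriori} now
forces $\Lambda(v_m)\to\infty$. Finally, $\|T_m\|\le\exp(Cn^2)$, so
$\log\Lambda(v_m)\le Cm^2$. This proves the theorem.
\end{proof}

\section{Counterexamples in $L^p$ and maximal regularity}\label{Examples}

An operator $T$ is \emph{sectorial of angle zero} if, for every $\omega>0$, the
operators $\lambda(\lambda\id-T)^{-1}$ exist and are uniformly bounded for
$|\arg\lambda|\ge\omega$. A family $\mathcal T$ of operators is \emph{$R$-bounded} if
\[
\mathbb E\Big\|\sum_j\epsilon_jA_jv_j\Big\|^2\le
C\,\mathbb E\Big\|\sum_j\epsilon_jv_j\Big\|^2
\]
for all finite sequences of operators $A_j\in\mathcal T$ and vectors $v_j$, where
the $\epsilon_j$ are independent random signs. We say that $T$ has \emph{maximal
regularity} if the solution of $u'+Tu=f$, $u(0)=0$, satisfies
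$u',Tu\in L^2(\R_+;V)$ for every $f\in L^2(\R_+;V)$. By a theorem of Weis
\cite{Weis}, an operator on $L^p$, $1<p<\infty$, that is sectorial of angle zero
has maximal regularity if and only if
$\{\lambda(\lambda\id+T)^{-1}:\Re\lambda>0\}$ is $R$-bounded.

The examples have the form $T=Be^{iH}$, where $B$ has bounded imaginary powers and
commutes with $H$. Formally,
\[
T^\alpha=B^\alpha e^{i\alpha H},\qquad T^{is}=B^{is}e^{-sH}.
\]
So we need $e^{i\sigma H}$, $\sigma\in\R$, to be bounded and $e^{-sH}$ to be
unbounded. For $T$ to be sectorial, we also need $H$ to be well behaved on each
eigenspace of $B$. Until the proof of Theorem~\ref{Lp}, all scalars are complex.

\begin{lemma}\label{multiplier}
Let $(P_k)_{k\ge0}$ be the projections of a Schauder decomposition of a Banach
space $V$, and let $b\ge2$. Let $H_k\in\boundOP(P_kV)$ be uniformly bounded, with
$\sup_k\|H_k^n\|^{1/n}\to0$ as $n\to\infty$. Let $B$ and $T$ be the inverses of
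$\sum_kb^{-k}P_k$ and $\sum_kb^{-k}e^{-iH_k}P_k$.
\begin{enumerate}[{\rm(i)}]
\item The operators $B$ and $T$ satisfy \eqref{positive} and are sectorial of angle
zero. For $|\arg\lambda|\ge\omega>0$,
\begin{equation}\label{resolvent}
\lambda(\lambda\id-T)^{-1}=\sum_{b^k\le|\lambda|}P_k+\sum_kN_k(\lambda)P_k,
\qquad\sum_k\|N_k(\lambda)\|_{\boundOP(P_kV)}\le C_\omega.
\end{equation}
\item On $P_kV$ we have $T^z=b^{kz}e^{izH_k}$ for all $z\in\C$.
\item Suppose that, for every $\sigma\in\R$, some $G_\sigma\in\boundOP(V)$ acts as
$e^{i\sigma H_k}$ on each $P_kV$. Then $T^{-\alpha}=B^{-\alpha}G_{-\alpha}
=G_{-\alpha}B^{-\alpha}$ and $\dom(T^\alpha)=\dom(B^\alpha)$ for all $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two series converge in norm and define injective operators with dense range.
Put $U_k=e^{iH_k}$. Then $\sup_k\|(U_k-\id)^n\|^{1/n}\to0$. The Neumann series in
$U_k-\id$ gives $\|(\mu\id-U_k)^{-1}\|\le C_\omega/(1+|\mu|)$ for
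$|\arg\mu|\ge\omega$, uniformly in $k$. With $\mu=b^{-k}\lambda$, define
\[
N_k(\lambda)=\begin{cases}\mu(\mu\id-U_k)^{-1}&\text{if }|\mu|<1,\\
U_k(\mu\id-U_k)^{-1}&\text{if }|\mu|\ge1.\end{cases}
\]
Then $\|N_k(\lambda)\|\le C_\omega\min\{|\mu|,|\mu|^{-1}\}$, and this is summable
over $k$. So the right-hand side $Q$ of the identity in \eqref{resolvent} is
bounded, uniformly in $\lambda$. It commutes with $T^{-1}$ and satisfies
$(\lambda T^{-1}-\id)Q=\lambda T^{-1}$ on each $P_kV$, hence on $V$. This proves (i)
for $T$, and $B$ is the case $H_k=0$.

Since $H_k$ has spectrum $\{0\}$, the principal logarithm of $U_k$ is $iH_k$. Thus
(ii) follows from \eqref{Dunford} and the semigroup law. The formulas in (iii) hold
on each $P_kV$ by (ii), hence on $V$. As $G_{-\alpha}$ is invertible, $T^{-\alpha}$
and $B^{-\alpha}$ have the same range.
\end{proof}

Fix $p\in(2,\infty)$, and put
\[
\delta=\frac12-\frac1p,\qquad w_l=2^{\delta(l+1)^2}\quad(l\ge0).
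\]
Let $\ell^r_w$ be the space of sequences $y=(y_l)_{l\ge0}$ with
$(w_ly_l)\in\ell^r$. Let $S$ be the backward shift, $(Sy)_l=y_{l+1}$, and put
\[
H=\log(\id-S)=-\sum_{n\ge1}\frac{S^n}n,\qquad
(\id-S)^z=e^{zH}=\sum_{n\ge0}\binom zn(-S)^n.
\]
On finitely supported sequences, these sums are finite.

\begin{lemma}\label{shift}
Let $1<r<\infty$.
\begin{enumerate}[{\rm(i)}]
\item On $\ell^r_w$, the operator $H$ is bounded and $\|H^n\|^{1/n}\to0$.
\item On $\ell^r$, the operator $(\id-S)^{i\sigma}$ is bounded for every
$\sigma\in\R$.
\item On $\ell^r$, the operator $(\id-S)^{-s}$ is unbounded for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\ell^r_w$ we have $\|S^n\|=\sup_lw_l/w_{l+n}\le2^{-\delta n^2}$. So $H$ is the
product of $S$ and a bounded operator commuting with $S$, and (i) follows.

The operator in (ii) is the compression to $\ell^r(\N)$ of the Fourier multiplier on
$\ell^r(\Z)$ with symbol $\psi(\xi)=(1-e^{i\xi})^{i\sigma}$. Since
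$|\psi(\xi)|+|\xi\psi'(\xi)|\le C_\sigma$ for $0<|\xi|\le\pi$, the Marcinkiewicz
multiplier theorem \cite[Chapter~8]{EG} applies.

The Taylor coefficients $c_n$ of $(1-z)^{-s}$ are positive and have infinite sum. If
$y$ is the indicator of $\{0,\dots,2N\}$, then
$((\id-S)^{-s}y)_l\ge c_0+\dots+c_N$ for $0\le l\le N$. This proves (iii).
\end{proof}

\begin{proposition}\label{first}
There are operators $B$ and $T$ as in Lemma~\ref{multiplier}, on a space isomorphic
to $L^p(0,1)$, with the following properties. The hypothesis of
Lemma~\ref{multiplier}{\rm(iii)} holds, $B$ has bounded imaginary powers, $T^{is}$
is unbounded for every $s>0$, and $T$ has maximal regularity.
\end{proposition}

\begin{proof}
Let $\TT$ be the circle with normalized measure, and put
\[
\mathcal H=L^2(\TT;\ell^2_w),\qquad V=L^p(\TT;\ell^p)\cap\mathcal H,
\]
with the maximum of the two norms. The substitution
$f_l=w_l^{2/(p-2)}g_l$ turns $V$ into $L^p(\nu)\cap L^2(\nu)$, where $\nu$ is a
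separable, nonatomic, infinite, $\sigma$-finite measure. So $V$ is isometric to
$L^p(0,\infty)\cap L^2(0,\infty)$. This space is isomorphic to $L^p(0,1)$ by
\cite{JMST}, see also \cite[Theorem~2.f.1]{LT}.

Let $P_k$ be the projection onto the frequencies $\pm k$ in the variable $t\in\TT$.
By the theorem of M.~Riesz, these projections form a Schauder decomposition of $V$.
Since $\|y\|_{\ell^p}\le\|y\|_{\ell^2_w}$, we have
\begin{equation}\label{block}
\|f\|_V\le\sqrt2\,\|f\|_{\mathcal H}\qquad\text{for }f\in P_kV.
\end{equation}
Take $b=2$, and let $H_k$ act as $H$ on the values of the functions in $P_kV$. By
\eqref{block} and Lemma~\ref{shift}(i), Lemma~\ref{multiplier} applies. By
Lemma~\ref{shift}(i) and (ii), the operator $(G_\sigma f)(t)=(\id-S)^{i\sigma}f(t)$
is bounded on $V$. The operator $B^{is}$ translates the nonnegative and the negative
frequencies in opposite directions, so it is bounded.

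Suppose that $T^{is}$ is bounded for some $s>0$. Let $y$ be finitely supported and
let $\phi$ be a trigonometric polynomial with $\|\phi\|_p=1$. Then
$B^{-is}T^{is}(\phi y)=\phi(\id-S)^{-s}y$, and therefore
\[
\|(\id-S)^{-s}y\|_{\ell^p}\le
C\max\{\|y\|_{\ell^p},\|\phi\|_2\|y\|_{\ell^2_w}\}.
\]
We can let $\|\phi\|_2\to0$, which contradicts Lemma~\ref{shift}(iii).

It remains to show that the operators in \eqref{resolvent} are $R$-bounded for
$|\arg\lambda|\ge\omega$. The Fourier partial sums are $R$-bounded on $V$ by the
square function form of M.~Riesz's theorem. By \eqref{block}, the operators
$\sum_kN_k(\lambda)P_k$ are uniformly bounded from $\mathcal H$ to $V$. The space
$V$ has type $2$ and embeds in the Hilbert space $\mathcal H$. So, for operators
$A_j$ of this form,
\[
\mathbb E\Big\|\sum_j\epsilon_jA_jf_j\Big\|_V^2
\le C\sum_j\|f_j\|_{\mathcal H}^2
=C\,\mathbb E\Big\|\sum_j\epsilon_jf_j\Big\|_{\mathcal H}^2
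\le C\,\mathbb E\Big\|\sum_j\epsilon_jf_j\Big\|_V^2.
\]
Weis's theorem completes the proof.
\end{proof}

In the second example the roles of the exponents $2$ and $p$ are exchanged.

\begin{proposition}\label{second}
There are operators $B$ and $T$ as in Lemma~\ref{multiplier}, on $L^p(\R^d)$, with
the following properties. The hypothesis of Lemma~\ref{multiplier}{\rm(iii)} holds,
$B$ has bounded imaginary powers, and $\dom(B^\alpha)=H^{2\alpha,p}(\R^d)$ for
$\alpha>0$. The operator $T^{is}$ is unbounded for every $s>0$, and $T$ does not
have maximal regularity.
\end{proposition}

\begin{proof}
We use the inhomogeneous, real-valued Meyer wavelet basis
\cite[Section~3.1]{Triebel3}. It identifies a function with a sequence
$a=(a_j)_{j\ge0}$, where $a_j$ is constant on the dyadic cubes of side $2^{-j}$ and
has values in $\C^{2^d-1}$, or in $\C^{2^d}$ if $j=0$. For $s\in\R$, the norm of
$H^{s,p}(\R^d)$ is equivalent to
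\[
\Big\|\Big(\sum_j4^{js}|a_j|^2\Big)^{1/2}\Big\|_{L^p}.
\]
Let $V$ be $L^p(\R^d)$ with this norm for $s=0$. Let $P_j$ be the projection onto
the level $j$, and take $b=4$. Then $B^{is}$ is an isometry and
$\dom(B^\alpha)=H^{2\alpha,p}(\R^d)$. Below, only the first component of each $a_j$
is used.

Put $\nu_l=2^{-(l+1)^2}$ and $j_k=\sum_{l=0}^k(l+1)^2$. Using successive blocks of
$(k+1)^2$ binary digits of $x_1$, choose sets $E_{k,l}\subset[0,1)^d$,
$0\le l\le k$, as follows. Each is a union of dyadic cubes of side $2^{-j_k}$ and
has measure $\nu_l$. For fixed $k$ the sets are disjoint, and the families belonging
to different $k$ are independent.

Let $Z$ be the space of arrays $y=(y_{k,l})_{0\le l\le k}$, with rows $y_k$, normed
by
\[
\|y\|_Z=\max\Big\{\Big(\sum_k\|y_k\|_{\ell^2}^2\Big)^{1/2},\
\Big(\sum_k\|y_k\|_{\ell^p_w}^p\Big)^{1/p}\Big\}.
\]
Define $\iota:Z\to V$ and $\pi:V\to Z$ by
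\[
(\iota y)_{j_k}=\sum_{l=0}^ky_{k,l}\,\nu_l^{-1/2}1_{E_{k,l}},\qquad
(\pi a)_{k,l}=\nu_l^{-1/2}\int_{E_{k,l}}a_{j_k},
\]
the other levels of $\iota y$ being zero. Then $\pi\iota=\id$. Since
$w_l=\nu_l^{-\delta}$, the function $(\iota y)_{j_k}$ has $L^2$ norm
$\|y_k\|_{\ell^2}$ and $L^p$ norm $\|y_k\|_{\ell^p_w}$. Rosenthal's inequality
\cite{Rosenthal} for independent nonnegative variables states that
\[
\Big\|\sum_k\xi_k\Big\|_{p/2}\le
C_p\max\Big\{\sum_k\|\xi_k\|_1,\Big(\sum_k\|\xi_k\|_{p/2}^{p/2}\Big)^{2/p}\Big\}.
\]
Applied to $\xi_k=|(\iota y)_{j_k}|^2$, it shows that $\iota$ is bounded. The map
$\pi$ is a contraction. Indeed, conditional expectations contract $L^2$ and $L^p$,
and
\[
\sum_j\|a_j\|_{L^2([0,1)^d)}^2\le\|a\|_V^2,\qquad
\sum_j\|a_j\|_{L^p}^p\le\|a\|_V^p.
\]

Let $S$ and $H$ act on each row of an array. They preserve the condition $l\le k$.
Define $H_j=\iota H\pi$ on $P_jV$, so that $H_j=0$ unless $j$ is one of the $j_k$. We
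have $\|H_j^n\|\le\|H^n\|_{\boundOP(\ell^p_w)}$, so Lemma~\ref{multiplier} applies.
By Lemma~\ref{shift}(i) and (ii),
\[
G_\sigma=\id+\iota\big((\id-S)^{i\sigma}-\id\big)\pi
\]
is bounded on $V$. It acts as $e^{i\sigma H_j}$ on $P_jV$.

Let $x$ be a sequence supported in $\{0,\dots,L\}$. Let $x^{(N)}$ be the array whose
rows $L,\dots,L+N-1$ equal $x$ and whose other rows vanish. As $p>2$,
\begin{equation}\label{copies}
N^{-1/2}\|x^{(N)}\|_Z\longrightarrow\|x\|_{\ell^2}\qquad(N\to\infty).
\end{equation}
The operator $B^{-is}T^{is}$ maps $\iota x^{(N)}$ to
$\iota((\id-S)^{-s}x)^{(N)}$. If $T^{is}$ were bounded for some $s>0$, then
\eqref{copies} would make $(\id-S)^{-s}$ bounded on $\ell^2$. This contradicts
Lemma~\ref{shift}(iii).

Finally, suppose that $\{\lambda(\lambda\id+T)^{-1}:\lambda>0\}$ is $R$-bounded, and
put $U=(\id-S)^i$. For $\lambda=4^{j_k}$, the operator
$\lambda(\lambda\id+T)^{-1}$ maps the level $j_k$ of $\iota((\id+U)x)^{(N)}$ to the
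level $j_k$ of $\iota x^{(N)}$. Changing the signs of levels is an isometry of $V$.
Hence \eqref{copies} gives
\[
\|x\|_{\ell^2}\le C\|(\id+U)x\|_{\ell^2}.
\]
This extends to all $x\in\ell^2$ by Lemma~\ref{shift}(ii). But the sequence
$x_l=(1-e^{-\pi})^l$ satisfies $Ux=(e^{-\pi})^ix=-x$, a contradiction. By Weis's
theorem, $T$ does not have maximal regularity.
\end{proof}

\begin{theorem}\label{Lp}
Let $1<p<\infty$ with $p\ne2$, let $d\ge1$, and let $V$ be $L^p(\R^d;\C)$ or
$L^p(\R^d;\hh)$. There are operators $T_1,T_2$ on $V$, right linear in the
quaternionic case, which satisfy \eqref{positive}, are sectorial of angle zero, and
have the following properties.
\begin{enumerate}[{\rm(i)}]
\item For $j=1,2$ and all $\alpha\in(0,1)$, we have
$\dom(T_j^\alpha)=[V,\dom(T_j)]_\alpha$.
\item For $j=1,2$ and every $s>0$, the operator $T_j^{is}$ is unbounded.
\item The operator $T_1$ has maximal regularity.
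\item The operator $T_2$ does not have maximal regularity, although
$\dom(T_2^\alpha)=H^{2\alpha,p}$ for all $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For complex scalars and $p>2$, take the operators of Propositions~\ref{first} and
\ref{second}, transporting the first one by an isomorphism. In both cases
$\dom(T^\alpha)=\dom(B^\alpha)$ for all $\alpha>0$, and $B$ has bounded imaginary
powers. So (i) follows from Seeley's theorem applied to $B$.

For $p<2$, take the transposes $T'$ and $B'$ of the operators constructed for the
conjugate exponent. Sectoriality, boundedness of a given imaginary power, and
$R$-boundedness on $L^p$ are unchanged by transposition. By
Lemma~\ref{multiplier}(iii), $(T')^{-\alpha}=(B')^{-\alpha}G_{-\alpha}'$. Hence
$T'$ and $B'$ have the same fractional domains, and (i) follows as before. In the
second example, $B'$ is again multiplication of the level $j$ by $4^j$, which gives
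the domains in (iv).

For quaternionic scalars, choose orthogonal imaginary units $I,J$ and write
\[
L^p(\R^d;\hh)=L^p(\R^d;\C_I)\oplus L^p(\R^d;\C_I)J.
\]
Extend a complex linear operator $A$ by $f+gJ\mapsto Af+(Ag)J$. The extension
commutes with right multiplication by $I$ and by $J$, so it is right linear. As a
complex operator, it is the direct sum of $A$ and of the same map on the conjugate
space. Sectoriality, the domains of real powers, maximal regularity, and the
property of having bounded imaginary powers are preserved by conjugation. Extending
$T$ and $B$ in this way therefore gives the assertions.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether, as in Hilbert spaces, the
identity in \eqref{identity} for a single $\alpha$ implies it for all $\alpha$.
Moreover, Theorem~\ref{sharp} establishes the optimality of \eqref{loss} among all
Banach spaces, and we do not know the optimal rate in $L^p$.
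\end{remark}

\appendix
\section{Estimates for the spaces $Y(q)$}\label{App}

We prove Lemma~\ref{variable}. We use two results on variable exponent spaces
\cite[Theorem~7.1.2, Corollary~6.3.10]{DHHR}. First, complex interpolation of
$L^{1/q(\cdot)}$ and $L^{1/\tilde q(\cdot)}$ gives the space whose reciprocal
exponent is $(1-\theta)q+\theta\tilde q$. Second, the Hilbert transform is bounded on
$L^{1/q(\cdot)}(\R)$ if $q$ is globally log-H\"older continuous and stays away from
$0$ and $1$, with a bound depending only on the corresponding constants.

Young's inequality on $\Z$ shows that
\begin{equation}\label{Young}
\|k*f\|_{W_\infty}\le C\Big(\sum_j\|k\|_{L^\infty(I_j)}\Big)\|f\|_{W_1}.
\end{equation}

\smallskip
(a) On an interval of length one, $L^\infty\subset L^{1/q(\cdot)}\subset L^1$ with
absolute constants. Every translate of an interval $I_j$ is covered by two of these
intervals. Both assertions follow.

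\smallskip
(b) This follows from the interpolation result above and (I3).

\smallskip
(c) Multiplication by $e^{ibx}$ is an isometry of $Y(q)$, so we may take $b=0$. Let
$|\psi(\xi)|\le e^{-|\xi|}$ and put $g(\xi)=1/\cosh(\xi/2)$. The kernel of $g(D)$ is
$1/\cosh(\pi x)$, so $g(D):W_1\to W_\infty$ is bounded by \eqref{Young}. Since
$\psi/g^2$ is bounded and $W_\infty\subset L^2\subset W_1$, the operator
\[
\psi(D)=g(D)\,(\psi/g^2)(D)\,g(D)
\]
maps $W_1$ to $W_\infty$. By (a), it is bounded on $Y(q)$.

The kernel of $\tanh(D/2)$ is $i\operatorname{p.v.}1/\sinh(\pi x)$. To estimate its
action on $I_j$, put $I_j^*=[j-1,j+2)$ and split $f$ into its parts on and off
$I_j^*$. The contribution of the second part is bounded on $I_j$ by
$C\sum_ke^{-|j-k|}\|f\|_{L^1(I_k)}$. For the first part, the kernel differs from
$i/(\pi x)$ by a bounded function. Extend $q$ from $I_j^*$ to an admissible function
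equal to $1/2$ outside $[j-2,j+3]$. After a translation, this extension has absolute
log-H\"older constants. The bound for the Hilbert transform then controls the first
contribution by $C\|f\|_{L^{1/q(\cdot)}(I_j^*)}$. Summing the squares over $j$ proves
the claim for $\tanh(\xi/2)$.

The claim for $\operatorname{sgn}\xi$ follows, because
$|\operatorname{sgn}\xi-\tanh(\xi/2)|\le2e^{-|\xi|}$.

\smallskip
(d) Fix $j$, and put
$a=\|f\|_{L^{1/q(\cdot)}(I_j)}+n^{-1}\|f\|_{L^\infty(I_j)}$, which we may assume to
be positive. On $I_j$ we have $|f/a|\le n$, and $|1/q-1/\tilde q|\le16/\log n$
wherever $f\ne0$. Hence
\[
|f/a|^{1/\tilde q}\le1+e^{16}|f/a|^{1/q}.
\]
Integration gives $\|f\|_{L^{1/\tilde q(\cdot)}(I_j)}\le(1+e^{16})a$. Now sum the
squares over $j$.

\smallskip
(e) Choose a Schwartz function $\chi$ with $\hat\chi=1$ near $[0,1]$, and put
$\chi_n(x)=n\chi(nx)$. Then $f=\chi_n*f$ and $f'=\chi_n'*f$. The sums in
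\eqref{Young} for $\chi_n$ and $\chi_n'$ are at most $Cn$ and $Cn^2$, respectively.
\qed

\end{document}
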